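# Exchange of stabilities in Bénard–Marangoni convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pearson (1958) and Nield (1964) computed the onset of convection in a liquid layer with a free surface by assuming that the first unstable mode does not oscillate. We prove this for all nonnegative Rayleigh and Marangoni numbers, all Prandtl and Biot numbers, and all wavenumbers. In fact the rightmost eigenvalue is real and simple below, at and above onset. Without buoyancy there is never a second unstable eigenvalue. The proof is a weighted Gershgorin argument, based on a pointwise bound for the no-slip Stokes Green function at complex growth rates. No computer assistance is used.

## 1. Introduction

### 1.1 The problem

A liquid layer $0<x<1$ lies on a heated rigid plate and has a flat free surface. A normal mode with horizontal wavenumber $k>0$, growth rate $\sigma$, vertical velocity $w$ and temperature $\theta$ satisfies, with $D=d/dx$,

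$$
\begin{gathered}
(D^2-k^2-\sigma/\mathrm{Pr})(D^2-k^2)w=k^2\mathrm{Ra}\,\theta,\qquad (D^2-k^2-\sigma)\theta=-w,\\
w=Dw=\theta=0\quad\text{at }x=0,\\
w=D^2w+k^2\mathrm{Ma}\,\theta=D\theta+\mathrm{Bi}\,\theta=0\quad\text{at }x=1 .
\end{gathered}\tag{1}
$$

Pearson [13], for $\mathrm{Ra}=0$, and Nield [12], in general, found the instability threshold by setting $\sigma=0$. This is justified only if no non-real eigenvalue crosses the imaginary axis first. That assertion is the *principle of exchange of stabilities*. The Marangoni boundary condition makes (1) non-self-adjoint, so the classical proof does not apply.

### 1.2 Previous results

- For $\mathrm{Ma}=0$ the principle follows from the self-adjointness argument of Pellew and Southwell [14].
- For $\mathrm{Ma}>0$ it was checked numerically, by Vidal and Acrivos [17] without buoyancy and by Takashima [15] with buoyancy.
- Energy methods exclude instability only well below the stationary threshold. For $\mathrm{Ra}=\mathrm{Bi}=0$ they reach $\mathrm{Ma}=56.77$ [3], or $58.36$ if $\mathrm{Pr}=\infty$ [6]. Pearson's value is $79.6$.
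- For $\mathrm{Ra}=0$, Dijkstra, Sengul and Wang [4] showed that the real critical eigenvalue changes sign at Pearson's threshold. Exchange of stabilities in this purely surface-tension-driven case is also the subject of [18], which I have not been able to consult.
- Weinberger [19] introduced a method of positive operators for such questions. Herron [9] applied it to buoyancy-driven plane layers with variable gravity and heat sources. Herron and Ali [10] applied it to co-rotating Taylor–Couette flow.

I know of no earlier proof for the full problem (1), and no count of its unstable eigenvalues far above onset.

### 1.3 New results

**Theorem A.** Fix $k>0$, $\mathrm{Pr}\in(0,\infty]$ and $\mathrm{Bi}\in[0,\infty)$. Let $(\mathrm{Ra},\mathrm{Ma})=R\,(\mathrm{Ra}_0,\mathrm{Ma}_0)$, where $\mathrm{Ra}_0,\mathrm{Ma}_0\ge0$ are not both zero. Then:

1. For every $R>0$, problem (1) has a real, algebraically simple eigenvalue $\sigma_0(R)$, with $w,\theta>0$ on $(0,1)$.
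2. Every other eigenvalue satisfies $\operatorname{Re}\sigma<\sigma_0(R)$.
3. The function $\sigma_0$ is real-analytic, $\sigma_0'>0$, and $\sigma_0$ has exactly one zero $R_c$. This zero does not depend on $\mathrm{Pr}$.

Thus the neutral curves of Pearson and Nield are the exact linear stability boundaries.

**Theorem B.** If $\mathrm{Ra}=0$, no eigenvalue other than $\sigma_0$ lies in $\operatorname{Re}\sigma\ge0$. So for each $k$ there is exactly one unstable eigenvalue at every Marangoni number above Pearson's curve.

Theorem A is a case of a more general result. Let
$$M=-D^2+q(x),$$
where $q$ is smooth, positive and nonincreasing on $[0,1]$. For $\varepsilon\ge0$ consider

$$
(M+\varepsilon\sigma)Mw=Rf\theta,\qquad (M+\sigma)\theta=gw,\qquad w(0)=w'(0)=w(1)=0, \tag{2}
$$

with one of the two conditions
$$w'(1)=0\quad\text{(rigid case)},\qquad Mw(1)=Rm\,\theta(1)\quad\text{(free case)}.$$
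Here $m\ge0$, and we put $m=0$ in the rigid case. At each endpoint $\theta$ satisfies either $\theta=0$ or a Robin condition $\partial_n\theta+B\theta=0$ with $B\ge0$.

The functions $f,g$ are continuous on $[0,1]$, and $g>0$ on $(0,1)$. We assume one of the following:

- $f>0$ on $(0,1)$; or
- $f\equiv0$, $m>0$, and the condition on $\theta$ at $x=1$ is of Robin type.

**Theorem C.** Conclusions 1–3 of Theorem A hold for (2), with $R_c$ independent of $\varepsilon$.

Theorem A is the free case with $q=k^2$, $\varepsilon=1/\mathrm{Pr}$, $f=k^2\mathrm{Ra}_0$, $m=k^2\mathrm{Ma}_0$ and $g=1$. Other choices of $g$ cover nonlinear, decreasing basic temperature profiles. Section 5 treats spherical shells.

### 1.4 Method

The strategy resembles that of Breden, Payan, Reisch and Tang [1], who study a diffusion operator with a nonlocal coupling. They change basis and insert a diagonal weight until Gershgorin's argument, which examines the row where an eigenvector is largest, isolates one eigenvalue. They then show that this eigenvalue is monotone in the parameter, which gives a sharp threshold.

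A no-slip wall is also a nonlocal coupling, since it imposes an integral constraint on the diffusing vorticity. In [1] the basis is computed numerically for specific parameters. Here the weight is the exact positive solution at a *real* growth rate. As for matrices [16], this Perron weight makes all row sums equal, so the test is sharp for all parameters at once.

The main task is to show that the entries of the operator do not grow in modulus when $\sigma$ leaves the real axis. A second Gershgorin argument reduces this to a scalar inequality, which follows from a comparison of two spectra. The use of positivity is in the tradition of [19, 9, 10]. Building a fourth-order Green function by Hadamard's variation of the domain follows [8].

## 2. A pointwise bound for the Stokes Green function

Put $L_\alpha=(M+\alpha)M$, and define the bilinear forms
$$\mathcal E(u,v)=\int(u'v'+quv),\qquad \mathcal B_\alpha(u,v)=\int Mu\,Mv+\alpha\,\mathcal E(u,v).$$
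If $u$ and $v$ vanish at $a$ and $b$, integration by parts gives

$$
\int_a^b vL_\alpha u=\mathcal B_\alpha(u,v)-[u''v']_a^b,\qquad
\int_a^b(vL_\alpha u-uL_\alpha v)=[u'v''-u''v']_a^b. \tag{3}
$$

Let $\mathcal V$ be the space of $u\in H^2(0,1)$ with $u(0)=u'(0)=u(1)=0$, and also $u'(1)=0$ in the rigid case. Set
$$\Lambda_*=\min_{0\ne u\in\mathcal V}\frac{\|Mu\|_2^2}{\mathcal E(u,\bar u)}>0 .$$

For $\operatorname{Re}\alpha>-\Lambda_*$, let $G_\alpha(x,y)$ be the Green function of $L_\alpha$ with the homogeneous boundary conditions on $w$. In the free case, let $W_\alpha$ solve
$$L_\alpha W=0,\qquad W(0)=W'(0)=W(1)=0,\qquad MW(1)=1 .$$

**Proposition 1.** Let $\operatorname{Re}\alpha\ge s>-\Lambda_*$. For $x,y\in(0,1)$ we have $G_s(x,y)>0$, $W_s(x)>0$, and
$$|G_\alpha(x,y)|\le G_s(x,y),\qquad |W_\alpha(x)|\le W_s(x).$$

We fix such $\alpha$ and $s$, and work on all subintervals $[a,b]\subset[0,1]$ at once. A function is *clamped* at a point if it vanishes there together with its derivative.

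### 2.1 Comparing two spectra

Let $\lambda_1<\lambda_2<\cdots$ be the Dirichlet eigenvalues of $M$ on $[a,b]$. Let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of $M^2u=\Lambda Mu$ with both ends clamped. These are the min–max values of $\|Mu\|_2^2/\mathcal E(u,u)$ on real $H_0^2(a,b)$. Extension by zero gives $\Lambda_1\ge\Lambda_*$.

**Lemma 2.** $\Lambda_n\le\lambda_{n+1}$ for all $n\ge1$.

*Proof.* We use a Darboux transformation. Let $h''=qh$ with $h(1)=1$ and $h'(1)=0$. Then $h\ge1$ on $[0,1]$. Put $\kappa=h'/h$, so that $\kappa'+\kappa^2=q$. The function $h^2\kappa'=qh^2-h'^2$ has derivative $q'h^2\le0$ and is positive at $1$. Hence $\kappa'>0$.

The map $u\mapsto U=u'-\kappa u=h(u/h)'$ is a bijection from $H_0^2(a,b)$ onto the hyperplane
$$\Big\{U\in H_0^1(a,b):\int_a^bU/h=0\Big\}.$$
We have $Mu=-(U'+\kappa U)$, and integration by parts gives
$$\mathcal E(u,u)=\int U^2,\qquad \|Mu\|_2^2=\mathcal E(U,U)-2\int\kappa'U^2\le\mathcal E(U,U).$$
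The span of the first $n+1$ Dirichlet eigenfunctions meets the hyperplane in a space of dimension at least $n$. The min–max principle finishes the proof. ∎

### 2.2 A scalar inequality

Since $\operatorname{Re}\alpha>-\Lambda_1$, there are unique solutions $P=P_\alpha^{a,b}$ and $Q=Q_\alpha^{a,b}$ of $L_\alpha u=0$ with
$$P(a)=P'(a)=P(b)=0,\quad P'(b)=-1,$$
$$Q(b)=Q'(b)=Q(a)=0,\quad Q'(a)=1 .$$
By (3), $P''(a)=Q''(b)$. Call this number $c_\alpha(a,b)$. It is the shear at one wall caused by a unit slip at the other.

**Lemma 3.** $c_s(a,b)\ne0$ and $|c_\alpha(a,b)|\le|c_s(a,b)|$.

*Proof.* Let $y_2,y_3$ solve $L_\alpha y=0$ with $(y,y',y'',y''')(a)$ equal to $(0,0,1,0)$ and $(0,0,0,1)$ respectively. Put
$$\Delta(\alpha)=(y_2y_3'-y_2'y_3)(b),\qquad N(\alpha)=y_3(b).$$
Then $P=(y_3(b)y_2-y_2(b)y_3)/\Delta$, so $c_\alpha=N(\alpha)/\Delta(\alpha)$.

For $\lambda>-s$ define
$$\tau(\lambda)=\frac{|\lambda+\alpha|}{\lambda+s}=\Big|1+\frac{\alpha-s}{\lambda+s}\Big| .$$
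Since $\operatorname{Re}(\alpha-s)\ge0$, the function $\tau$ is nonincreasing and at least $1$. By Lemma 2, $\lambda_n>-s$ for $n\ge2$.

*The denominator.* Each $My_j$ solves $\omega''=(q+\alpha)\omega$ with initial data independent of $\alpha$. One recovers $y_j$ from $My_j$ by a Volterra operator independent of $\alpha$. Thus $\Delta$ is entire of order at most $1/2$.

Its zeros are the points $-\Lambda_n$. The order of each zero is at least the multiplicity of the eigenvalue. Indeed, that multiplicity is at most two, and when it is two all four entries of the determinant vanish. Hadamard's factorization theorem and Lemma 2 give

$$
\Big|\frac{\Delta(\alpha)}{\Delta(s)}\Big|\ \ge\ \prod_{n\ge1}\tau(\Lambda_n)\ \ge\ \prod_{n\ge2}\tau(\lambda_n). \tag{4}
$$

*The numerator.* Let $(M+\alpha)v_\alpha=0$ with $v_\alpha(a)=0$ and $v_\alpha'(a)=1$. Comparing initial data shows that $y_3=(v_\alpha-v_0)/\alpha$. The classical product formula is
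$$v_\alpha(b)=v_0(b)\prod_{n\ge1}(1+\alpha/\lambda_n),\qquad v_0(b)>0 .$$
Telescoping the product gives, for every complex $\alpha$,

$$
N(\alpha)=v_0(b)\sum_{j\ge1}\frac1{\lambda_j}\prod_{n>j}\Big(1+\frac{\alpha}{\lambda_n}\Big). \tag{5}
$$

None of these products contains the factor $n=1$. So every term is positive at $\alpha=s$, and
$$|N(\alpha)|\le N(s)\prod_{n\ge2}\tau(\lambda_n).$$
Together with (4), this proves the lemma. ∎

### 2.3 A Gershgorin argument over subintervals

**Lemma 4.** We have $c_s(a,b)>0$. On $(a,b)$, the functions $P_s$ and $Q_s$ are positive, $|P_\alpha|\le P_s$, and $|Q_\alpha|\le Q_s$.

*Proof.* The functions $P$ and $Q$ are combinations of a fixed fundamental system, with coefficients smooth in $a<b$. Differentiating the boundary conditions shows that $\partial_aP$ is clamped at $b$, vanishes at $a$, and has slope $-c_\alpha$ at $a$. It also solves $L_\alpha u=0$. Hence $\partial_aP=-c_\alpha Q$. Likewise $\partial_bQ=c_\alpha P$.

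Since $P^{x,b}(x)=Q^{a,x}(x)=0$, we obtain for $a<x<b$

$$
P_\alpha^{a,b}(x)=\int_a^x c_\alpha(a',b)\,Q_\alpha^{a',b}(x)\,da',\qquad
Q_\alpha^{a,b}(x)=\int_x^b c_\alpha(a,b')\,P_\alpha^{a,b'}(x)\,db'. \tag{6}
$$

Write $d=b-a$, $x=a+d\xi$, and
$$P_\alpha=d\,\xi^2(1-\xi)\,p_\alpha,\qquad Q_\alpha=d\,\xi(1-\xi)^2\,\tilde p_\alpha .$$
In the variable $\xi$, the coefficients $q$ and $\alpha$ become $d^2q(a+d\xi)$ and $d^2\alpha$. The rescaled boundary value problem remains uniquely solvable at $d=0$, where the equation is $u''''=0$. Therefore $p_\alpha$ and $\tilde p_\alpha$ extend continuously to the compact set
$$T=\{(a,b,\xi):0\le a\le b\le1,\ 0\le\xi\le1\}.$$
They take the following values:

| | $d=0$ | $\xi=0$, $d>0$ | $\xi=1$, $d>0$ |
|---|---|---|---|
| $p_\alpha$ | $1$ | $d\,c_\alpha/2$ | $1$ |
| $\tilde p_\alpha$ | $1$ | $1$ | $d\,c_\alpha/2$ |

*Positivity.* The real number $d\,c_s/2$ never vanishes and tends to $1$ as $d\to0$. Hence $c_s>0$.

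Suppose $p_s$ or $\tilde p_s$ has a zero in $T$, and choose one with $d$ minimal. The table shows that $d>0$ and $0<\xi<1$. On all shorter intervals $P_s$ and $Q_s$ are positive. So the integrals in (6), with $\alpha=s$, are positive, which is a contradiction.

*Domination.* Use $p_s$ and $\tilde p_s$ as weights, and set
$$t=\max_T\ \max\Big(\frac{|p_\alpha|}{p_s},\frac{|\tilde p_\alpha|}{\tilde p_s}\Big).$$
Suppose $t>1$. By the table and Lemma 3, the maximum is attained at a point with $a<x<b$. If the first ratio attains it, then (6) and Lemma 3 give
$$
tP_s^{a,b}(x)=|P_\alpha^{a,b}(x)|\le\int_a^xc_s\,|Q_\alpha^{a',b}(x)|\,da'
<t\int_a^xc_s\,Q_s^{a',b}(x)\,da'=tP_s^{a,b}(x).
$$
The inequality is strict because $|Q_\alpha^{a',b}(x)|/Q_s^{a',b}(x)\to1<t$ as $a'\to x$. This is a contradiction. If the second ratio attains the maximum, the second identity in (6) gives the same contradiction. ∎

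### 2.4 Proof of Proposition 1

Let $\Gamma_\alpha^b$ be the Green function of $L_\alpha$ on $[0,b]$ with both ends clamped. By (3) it is symmetric, and
$$\partial_x^2\Gamma_\alpha^b(b,y)=P_\alpha^{0,b}(y).$$
The function $\partial_b\Gamma_\alpha^b(\cdot,y)$ solves the homogeneous equation and is clamped at $0$. At $b$ it vanishes and has slope $-P_\alpha^{0,b}(y)$. It therefore equals $P_\alpha^{0,b}(y)P_\alpha^{0,b}$.

For $y<x$, integrate from $b=x$, where $\Gamma_\alpha^x(x,y)=0$. By symmetry and continuity, for all $x,y\in(0,1)$,

$$
\Gamma_\alpha^1(x,y)=\int_{\max(x,y)}^1P_\alpha^{0,b}(x)\,P_\alpha^{0,b}(y)\,db .
$$

In the rigid case $G_\alpha=\Gamma^1_\alpha$, and Lemma 4 gives the result.

In the free case, write $P_\alpha=P_\alpha^{0,1}$ and $e(\alpha)=MP_\alpha(1)=-P_\alpha''(1)$. By (3),

$$
e(\alpha)=\|MP_\alpha\|_2^2+\alpha\,\mathcal E(P_\alpha,\bar P_\alpha). \tag{7}
$$

The form $\mathcal B_s$ is positive definite on $\mathcal V$. By (3), $P_\alpha-P_s\in H_0^2$ is $\mathcal B_s$-orthogonal to $P_s$. Hence
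$$\operatorname{Re}e(\alpha)\ge\mathcal B_s(P_\alpha,\bar P_\alpha)\ge\mathcal B_s(P_s,P_s)=e(s)>0 .$$
Checking the boundary conditions shows that

$$
W_\alpha=\frac{P_\alpha}{e(\alpha)},\qquad
G_\alpha(x,y)=\Gamma_\alpha^1(x,y)+\frac{P_\alpha(x)P_\alpha(y)}{e(\alpha)} . \tag{8}
$$

Lemma 4 and $|e(\alpha)|\ge e(s)$ complete the proof. ∎

## 3. Proof of Theorem C

### Step 1. An integral equation

Give $M$ the boundary conditions imposed on $\theta$. Let $\mu>0$ be its lowest eigenvalue and $\chi$ a positive eigenfunction for $\mu$. Put $H_\sigma=(M+\sigma)^{-1}$. Let $J$ be $[0,1]$ with any Dirichlet endpoints removed.

The kernel of $H_\sigma$ is the Laplace transform of the heat kernel, which is strictly positive on $J\times J$. Therefore

$$
|H_\sigma(x,y)|<H_s(x,y)\qquad(x,y\in J,\ \ \operatorname{Re}\sigma\ge s>-\mu,\ \ \sigma\ne s). \tag{9}
$$

Let $s_*=-\min(\mu,\Lambda_*/\varepsilon)<0$, where $\Lambda_*/0=\infty$. For $\operatorname{Re}\sigma>s_*$ define
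$$S_\sigma\theta=\int_0^1G_{\varepsilon\sigma}(\cdot,y)f(y)\theta(y)\,dy+m\,\theta(1)W_{\varepsilon\sigma},\qquad K_\sigma\theta=H_\sigma(g\,S_\sigma\theta).$$
These operators are analytic in $\sigma$. In this half-plane, (2) is equivalent to
$$\theta=RK_\sigma\theta,\qquad w=RS_\sigma\theta .$$

### Step 2. The weight

Let $X$ be the space of real $C^1[0,1]$ functions that vanish at the Dirichlet endpoints. Its cone of nonnegative functions has nonempty interior.

Let $s>s_*$. The operator $H_s:C[0,1]\to X$ is compact. By the strong maximum principle and Hopf's lemma, it sends every nonzero nonnegative function into the interior of the cone. If $f>0$, Proposition 1 shows that $K_s$ has the same properties.

We use the Krein–Rutman theorem [11]. It states that a compact operator sending every nonzero element of such a cone into its interior has its spectral radius as a positive, algebraically simple eigenvalue. There is an eigenvector in the interior of the cone, and a positive left eigenfunctional. For $K_s$, call these $\rho(s)$, $\phi$ and $\phi^*$.

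If $f\equiv0$, then $K_s\theta=\theta(1)\phi$ with $\phi=mH_s(gW_{\varepsilon s})$. The same conclusions hold, with $\rho(s)=\phi(1)$ and $\phi^*(\theta)=\theta(1)$.

In both cases $\phi^*$ is strictly positive on the interior of the cone.

### Step 3. The Gershgorin test

**Claim.** If $s>s_*$ and $R\rho(s)=1$, then $s$ is the only eigenvalue of (2) with real part at least $s$.

Suppose $\sigma\ne s$ is such an eigenvalue. Then $\theta\not\equiv0$ and $w\not\equiv0$. Normalize the eigenfunction so that $\sup_J|\theta|/\phi=1$. By Proposition 1, $|w|\le RS_s|\theta|$. So (9) gives, on $J$,
$$|\theta|<H_s(g|w|)\le RK_s|\theta|\le RK_s\phi=\phi .$$

Thus $\phi-|\theta|>0$ on $J$. Under either assumption on $f$, it follows that $RK_s(\phi-|\theta|)$ lies in the interior of the cone. It is therefore at least $\eta\phi$ for some $\eta>0$. Hence
$$|\theta|\le RK_s|\theta|\le(1-\eta)\phi ,$$
which contradicts the normalization. This proves the claim.

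### Step 4. Monotonicity of $\rho$

Being a simple eigenvalue of an analytic family, $\rho$ is analytic on $(s_*,\infty)$. Let a dot denote $d/ds$. Proposition 1, applied with real $\alpha$, gives $\dot S_s\phi\le0$. Since $\dot H_s=-H_s^2$,
$$\dot K_s\phi=-H_sK_s\phi+H_s(g\,\dot S_s\phi)\le-\rho(s)H_s\phi .$$
Consequently

$$
\rho'(s)=\frac{\phi^*(\dot K_s\phi)}{\phi^*(\phi)}<0. \tag{10}
$$

### Step 5. The range of $\rho$ is $(0,\infty)$

For $s>0$ we have $S_s\le S_0$, and $H_s$ has norm at most $1/s$ on $C[0,1]$. Hence $\rho(s)\to0$ as $s\to\infty$.

We next show that $\rho(s)\to\infty$ as $s\downarrow s_*$. It suffices to prove $K_s\chi\ge C(s)\chi$ with $C(s)\to\infty$, because applying $\phi^*$ then gives $\rho(s)\ge C(s)$. Take $s<0$, so that $S_s\ge S_0$ and $H_s\ge H_0$.

*Case $s_*=-\mu$.* Choose $\eta>0$ with $K_0\chi\ge\eta\chi$. The identity $H_s=H_0+|s|H_sH_0$ gives
$$K_s\chi\ge|s|H_sK_0\chi\ge\frac{\eta|s|}{s+\mu}\,\chi .$$

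*Case $\varepsilon s_*=-\Lambda_*$.* Let $\{\psi_j\}$ be a real $\mathcal E$-orthonormal basis of the eigenspace for $\Lambda_*$. For a bounded functional $F$ on $\mathcal V$, the solution of $\mathcal B_\alpha(u,\cdot)=F$ satisfies

$$
(\alpha+\Lambda_*)\,u\longrightarrow\sum_jF(\psi_j)\psi_j\quad\text{in }H^2,\qquad\text{as }\alpha\downarrow-\Lambda_* . \tag{11}
$$

First take $F(v)=v(y)$, where $\psi_1(y)\ne0$. Then $u=G_\alpha(\cdot,y)\ge0$. So the eigenspace contains a nonzero function $\psi\ge0$.

Next, by (3), $S_s\chi$ is the solution for $\alpha=\varepsilon s$ and
$$F(v)=\int_0^1f\chi v-m\chi(1)v'(1).$$
We check that $F(\psi)>0$. Since $\psi'(1)\le0$, this is clear if $f>0$.

If $f\equiv0$, we are in the free case, where $\psi''(1)=0$ is the natural boundary condition. If also $\psi'(1)=0$, then $\psi(1-x)$ would be a multiple of $y_3$ for the reflected potential $q(1-x)$. This would force $N(-\Lambda_*)=0$ for that potential. But (5) does not use monotonicity of $q$, and reflection preserves the $\lambda_n$. Since $\Lambda_*\le\lambda_2$, formula (5) gives $N(-\Lambda_*)>0$. So $\psi'(1)<0$, and again $F(\psi)>0$.

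By (11), $(\varepsilon s+\Lambda_*)S_s\chi$ converges uniformly to a nonzero nonnegative function. Thus $(\varepsilon s+\Lambda_*)H_0(gS_s\chi)$ converges in $X$ to an interior point of the cone. For some $\eta>0$ and all $s$ near $s_*$,
$$K_s\chi\ge H_0(gS_s\chi)\ge\frac{\eta}{\varepsilon s+\Lambda_*}\,\chi .$$

### Step 6. Conclusion

By Steps 4 and 5, the equation $R\rho(\sigma_0)=1$ defines an analytic function $\sigma_0:(0,\infty)\to(s_*,\infty)$ with positive derivative. Its only zero is $R_c=1/\rho(0)$, and $K_0$ does not involve $\varepsilon$.

The pair $\theta=\phi$, $w=RS_{\sigma_0}\phi$ is a positive eigenfunction. By Step 3, all other eigenvalues have smaller real part.

The eigenspace is one-dimensional by Step 2. A generalized eigenfunction $(w_1,\theta_1)$ would satisfy the boundary conditions and
$$(M+\varepsilon\sigma_0)Mw_1+\varepsilon Mw=Rf\theta_1,\qquad (M+\sigma_0)\theta_1+\theta=gw_1 .$$
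With all operators evaluated at $\sigma_0$, the first equation gives $w_1=RS\theta_1+R\dot S\phi$. The second then gives
$$(I-RK)\theta_1=R\dot K\phi .$$
Applying $\phi^*$ yields $\phi^*(\dot K\phi)=0$, contrary to (10). So $\sigma_0$ is algebraically simple. This proves Theorems C and A. ∎

## 4. Proof of Theorem B

**Lemma 5.** Let $a_n>0$, and let $\lambda_n>0$ be distinct, with $\sum a_n/\lambda_n<\infty$ and $\inf\lambda_n>0$. For $\alpha,\beta$ in the closed first quadrant, put
$$A(z)=\sum_n\frac{a_n}{\lambda_n+z},\qquad B=\sum_n\frac{a_n}{(\lambda_n+\alpha)(\lambda_n+\beta)} .$$
Then $\operatorname{Im}\big(B/A(\alpha)\big)\le0$.

*Proof.* Since $\operatorname{Re}A(\alpha)>0$, we may assume by approximation that the sums are finite and $\alpha\ne\beta$.

The number $B$ has an argument in $(-\pi,0]$, and $A(\alpha)$ has one in $(-\pi/2,0]$. So $B/A(\alpha)$ has an argument in $(-\pi,\pi/2)$. This excludes the sector $\pi/2\le\arg z\le\pi$.

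The zeros $-\nu_j$ of $A$ lie between its consecutive poles, and $A'<0$ there. Hence
$$\frac1{A(z)}=\gamma_0z+\text{const}-\sum_{j\ge1}\frac{\gamma_j}{z+\nu_j},\qquad\gamma_0,\gamma_j,\nu_j>0 .$$
Using $B=(A(\alpha)-A(\beta))/(\beta-\alpha)$, we get
$$\frac{B}{A(\alpha)}=A(\beta)\,\frac{1/A(\beta)-1/A(\alpha)}{\beta-\alpha}
=A(\beta)\Big(\gamma_0+\sum_{j\ge1}\frac{\gamma_j}{(\alpha+\nu_j)(\beta+\nu_j)}\Big).$$
This has an argument in $(-3\pi/2,0]$, which excludes the sector $0<\arg z\le\pi/2$. ∎

Now take $\mathrm{Ra}=0$ and $q=k^2$. Suppose $\sigma$ is a non-real eigenvalue with $\operatorname{Re}\sigma\ge0$. By conjugation we may assume $\operatorname{Im}\sigma>0$. Put $\alpha=\sigma/\mathrm{Pr}$.

By (8), $w=k^2\mathrm{Ma}\,\theta(1)P_\alpha/e(\alpha)$, so $\theta(1)\ne0$. Let $(M+\sigma)h=0$ with $h(0)=0$ and $h(1)=1$. Multiplying $(M+\sigma)\theta=w$ by $h$ and integrating gives

$$
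e(\alpha)\,Z=k^2\mathrm{Ma}\int_0^1hP_\alpha, \tag{12}
$$

where
$$Z=\mathrm{Bi}+h'(1)=\mathrm{Bi}+\int_0^1\big(|h'|^2+(k^2+\sigma)|h|^2\big).$$
We have $\arg Z\in(0,\pi/2)$, and $\arg e(\alpha)\in[0,\pi/2)$ by (7). So the left side of (12) has positive imaginary part.

To evaluate the right side, use the orthonormal basis $\varphi_n=\sqrt2\sin n\pi(1-x)$. Put $\lambda_n=n^2\pi^2+k^2$ and $a_n=n^2\pi^2/\lambda_n$. Let
$$P_\pm(x)=P_\alpha(x)\pm P_\alpha(1-x).$$
Then $P_\alpha=(P_++P_-)/2$ and $P_\pm'(1)=-1$. The expansion of $P_+$ involves only odd $n$, and that of $P_-$ only even $n$. For these $n$, integration by parts gives
$$\int_0^1P_\pm\varphi_n=\frac{2\sqrt2\,n\pi\,MP_\pm(1)}{\lambda_n(\lambda_n+\alpha)},\qquad
\int_0^1h\varphi_n=\frac{\sqrt2\,n\pi}{\lambda_n+\sigma}.$$

The coefficients of $P_\pm$ are $O(n^{-3})$, so its series may be differentiated once. Summing over $n$ of the relevant parity, the condition $P_\pm'(1)=-1$ and Parseval's identity give
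$$1=4MP_\pm(1)\sum\frac{a_n}{\lambda_n+\alpha},\qquad
\int_0^1hP_\pm=4MP_\pm(1)\sum\frac{a_n}{(\lambda_n+\alpha)(\lambda_n+\sigma)} .$$
So each $\int hP_\pm$ is a quotient of the form in Lemma 5. The right side of (12) therefore has imaginary part at most zero, a contradiction.

Hence every eigenvalue with $\operatorname{Re}\sigma\ge0$ is real. For real $\sigma\ge0$ the operator $K_\sigma$ has rank one, and its only nonzero eigenvalue is $\rho(\sigma)$. So $R\rho(\sigma)=1$, that is, $\sigma=\sigma_0$. ∎

## 5. Other geometries and scope

The normal-mode equations below are standard [2]. We scale the gap width to $1$ and write $r=r_0+x$ with $r_0>0$.

**Spherical shells.** Consider Boussinesq convection between two rigid concentric spheres. Let the inward gravity $\gamma(r)>0$ and the conduction gradient $T_0'(r)<0$ be arbitrary continuous functions. For spherical harmonic degree $l\ge1$, write the radial velocity as $wY_l/r^2$ and the temperature perturbation as $\theta Y_l/r$. This gives the rigid case of (2) with
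$$q=\frac{l(l+1)}{r^2},\qquad f=\frac{l(l+1)\gamma}{r},\qquad g=-\frac{T_0'}{r},\qquad\varepsilon=\frac1{\mathrm{Pr}} .$$
By Theorem C, onset is stationary for every radius ratio and Prandtl number. The classical self-adjointness argument needs $\gamma$ proportional to $T_0'$. That fails for the common model $\gamma\propto r$, $T_0'\propto-r^{-2}$.

**Taylor–Couette flow.** Let the angular velocity $\Omega=C_1+C_2/r^2$ be positive in the gap, with $C_1<0$. In units with viscosity $1$, axisymmetric modes give the rigid case of (2) after multiplication by $\sqrt r$, with
$$q=k^2+\frac{3}{4r^2},\qquad Rf=-4k^2C_1\Omega,\qquad g=\varepsilon=1 .$$
Exchange of stabilities here is due to Herron and Ali [10]. Theorem C gives an independent proof, with simplicity and strict dominance of the leading axisymmetric mode at every positive Taylor number.

**Scope.** One should not expect the whole spectrum of (2) to be real: DiPrima and Hall [5] found damped non-real eigenvalues in the Taylor–Couette case. The flat surface in (1) also matters, since oscillatory onset has been computed for deformable surfaces [7]. When both $\mathrm{Ra}$ and $\mathrm{Ma}$ are positive, I have not proved that unstable eigenvalues other than the leading one are real.
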